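\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Kh}{\mathcal K_h}
\newcommand{\Eh}{\mathcal E_h^\circ}
\newcommand{\xv}{\mathbf x}
\newcommand{\rv}{\mathbf r}
\newcommand{\gh}{\mathbf g_h}
\newcommand{\tv}{\boldsymbol\tau}
\newcommand{\vv}{\mathsf v}
\newcommand{\Res}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathfrak I}
\newcommand{\wl}{w^{\mathrm{lin}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}

\title[Optimal and two-sided anisotropic estimates for VEM]{Optimal and two-sided anisotropic a posteriori error estimates for the Virtual Element Method}
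\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a posteriori error control for the Virtual Element approximation of the two-dimensional Poisson problem on anisotropic polygonal meshes. In the estimate of Antonietti, Berrone, Borio, D'Auria, Verani and Wei{\ss}er, the stabilization term is multiplied by the fifth power of the aspect ratio. We lower this to the first power and prove that it is optimal. We then construct an explicit estimator which does not contain the unknown error and which is reliable and efficient, up to data oscillation, uniformly in the aspect ratio. For the error of the projected gradient, no mesh regularity is needed at all. The cost is linear up to logarithmic factors. The estimator is not local, and we prove that no local estimator satisfies the same bounds.
\end{abstract}

\maketitle

\section{Introduction and Notation}

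Polygonal meshes suit anisotropic adaptivity, because an element can be cut in any direction without changing the shape of its neighbours. The Virtual Element Method (VEM) \cite{basic} gives a conforming discretization on such meshes. For shape-regular elements its a posteriori analysis is well developed: see \cite{BM,BB,CGPS} for residual estimators, \cite{AVEM} for stabilization-free bounds on triangles with hanging nodes, and \cite{CGM} for generalised gradients. A priori results for stretched elements can be found in \cite{CC,trimmed}.

On anisotropic meshes the a posteriori theory is incomplete even for finite elements. The upper bounds of \cite{Kunert,FP,Picasso} depend on the unknown error, through a matching function or through weights. Kopteva \cite{K17,K20} avoided this for linear elements under maximum angle and orientation conditions, and proved efficiency on partially structured meshes. Equilibrated fluxes give upper bounds without shape regularity, but their efficiency constants depend on the element shapes; see the recent study \cite{CDLT}.

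For the VEM, the work closest to ours is that of Antonietti, Berrone, Borio, D'Auria, Verani and Wei{\ss}er \cite{A}, which builds on \cite{W}. Let $\lambda_{K,1}\ge\lambda_{K,2}$ be the eigenvalues of the covariance matrix of an element $K$. Their main result \cite[Proposition 5.2]{A} bounds the energy error by weighted residuals and by the stabilization, the latter with the factor $M_K=(\lambda_{K,1}/\lambda_{K,2})^{5/4}$. They conjecture that the interpolation estimate behind this exponent is not sharp, and set $M_K=1$ in most of their computations. Their weights contain the unknown error, and no lower bound is given.

The aim of this paper is to settle these three points. First, the estimate holds with $M_K=(\lambda_{K,1}/\lambda_{K,2})^{1/4}$ (Theorem \ref{thm:weight}) and fails for every smaller order of growth (Proposition \ref{prop:sharp}). Second, on the same meshes we give a fully computable estimator with upper and lower bounds independent of the aspect ratio (Theorem \ref{thm:vem}). As is customary for the VEM, the lower bound involves the errors of both the virtual solution and its projection. Third, for the projected gradient alone we obtain two-sided bounds on \emph{every} polygonal mesh, for every order and every stabilization, with constants that depend only on the domain and the order (Theorem \ref{thm:any}). Both estimators have linear cost up to logarithms. To our knowledge, such a result is new even for linear elements on triangles. The estimators are not local, and this cannot be avoided (Proposition \ref{prop:local}).

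The multilevel representation of the residual from which we start was used on shape-regular meshes by Harbrecht and Schneider \cite{HS}. The new step is Lemma \ref{lem:section}: away from the vertices, the dual norm of the residual is determined by a few one-dimensional sections, however many edges are present. Our results are theoretical. The numerical constants were chosen to keep the proofs short, and we make no claim about effectivity indices in practice.

The paper is organized as follows. Section \ref{sec:vem} describes the discretization. Section \ref{sec:mesh} recalls the notion of regular anisotropic mesh and gives a computable equivalent of the energy of a virtual function. Section \ref{sec:int} deals with quasi-interpolation and Section \ref{sec:dual} with dual norms. The error estimates are proved in Section \ref{sec:apost}, and Section \ref{sec:sharp} shows their sharpness on two test cases.

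\subsection{Notation of functional spaces}
We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the product and norm of $L^2(\omega)$, and $|v|_{1,\omega}=\|\nabla v\|_\omega$. The subscript $\Omega$ is omitted. The mean of $v$ over $\omega$ is $\bar v_\omega$, and $\Pi^{0,K}_\ell$ is the $L^2(K)$-projection onto the polynomials $\mathbb P_\ell$. For a bounded open subset $\omega$ of the plane or of a line, we set
\[
\|\mu\|_{-1,\omega}=\sup\{\mu(v):v\in H^1_0(\omega),\ |v|_{1,\omega}\le1\}.
\]
If each point lies in at most $n$ of the open sets $\omega_i\subset\omega$, testing with the sum of the local Riesz representatives gives
\begin{equation}\label{eq:overlap}
\sum_i\|\mu\|_{-1,\omega_i}^2\le n\|\mu\|_{-1,\omega}^2 .
\end{equation}
The constants hidden in $\lesssim$, $\gtrsim$ and $\simeq$ never depend on the number, size or aspect ratio of the elements.

\section{Model problem and Virtual Element discretization}\label{sec:vem}

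Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygonal domain and $f\in L^2(\Omega)$. Let $u\in H^1_0(\Omega)$ solve
\[
(\nabla u,\nabla v)=(f,v)\qquad\forall v\in H^1_0(\Omega).
\]
A \emph{mesh} $\Kh$ is given by finitely many closed segments in $\overline\Omega$, the edges. They cover $\partial\Omega$ and meet only at common endpoints, the vertices, each of which belongs to at least two edges. The elements $K$ are the components of the rest of $\Omega$. We denote by $\Eh$ the set of interior edges and by $N$ the number of vertices. By Euler's formula there are $O(N)$ edges.

Let $d>0$ be a lower bound for the distance between a vertex and an edge not containing it. Then all edges have length at least $d$, and disjoint edges are at least $d$ apart. If $E$ and $E'$ meet at an angle $\vartheta\le\pi/2$, projecting the far endpoint of the shorter edge onto the longer one gives
\begin{equation}\label{eq:angle}
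\min(|E|,|E'|)\sin\vartheta\ge d .
\end{equation}
Consequently,
\begin{equation}\label{eq:third}
\text{the middle third of an edge is at distance at least $d/3$ from all other edges.}
\end{equation}

The space $V_h(K)$ consists of the harmonic functions in $H^1(K)$ whose trace is continuous and affine on each edge, and $V_{h,0}=\{v\in H^1_0(\Omega):v|_K\in V_h(K)\ \forall K\}$. Let $\Pi^\nabla_Kv\in\mathbb P_1$ have gradient $\Pi_0^{0,K}\nabla v$ and the same vertex average as $v$. Let $\Pi_K$ be either $\Pi_1^{0,K}$ or $\Pi_K^\nabla$. Set $f_h|_K=\bar f_K$ and $S^K(v,w)=\sum_{\vv}v(\vv)w(\vv)$, summing over the vertices of $K$. The discrete solution $u_h\in V_{h,0}$ satisfies
\begin{equation}\label{eq:vem}
(\gh,\nabla v_h)+\sum_KS^K(u_h-\Pi_Ku_h,v_h-\Pi_Kv_h)=\sum_K(f_h,\Pi_Kv_h)_K\qquad\forall v_h\in V_{h,0},
\end{equation}
where $\gh|_K=\Pi_0^{0,K}\nabla u_h$. The choice $\Pi_K=\Pi_1^{0,K}$ gives the method of \cite{A}. We put
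\[
e=u-u_h,\qquad \tilde\sigma_K^2=S^K(u_h-\Pi_Ku_h,u_h-\Pi_Ku_h).
\]
With $R_K=(f_h+\nabla\cdot\gh)|_K$ and $J_E$ the normal jump of $\gh$, the residual is
\begin{equation}\label{eq:res}
\Res(v)=(f_h,v)-(\gh,\nabla v)=\sum_K(R_K,v)_K-\sum_{E\in\Eh}(J_E,v)_E,\qquad v\in H^1_0(\Omega).
\end{equation}
It is related to the error by
\begin{equation}\label{eq:id}
\|\nabla e\|^2=\Res(e)+(f-f_h,e)+(\gh-\nabla u_h,\nabla e).
\end{equation}

\section{Polygonal anisotropy and the energy of virtual functions}\label{sec:mesh}

We follow the setting of \cite{W,A}. The covariance matrix of $K$ is
\[
\frac1{|K|}\int_K(\xv-\bar\xv_K)(\xv-\bar\xv_K)^\top d\xv=U_K\Lambda_KU_K^\top,
\]
where $U_K=(\rv_{K,1},\rv_{K,2})$ is orthogonal and $\Lambda_K=\diag(\lambda_{K,1},\lambda_{K,2})$ with $\lambda_{K,1}\ge\lambda_{K,2}$. We set
\[
h_{K,i}=\lambda_{K,i}^{1/2},\qquad \kappa_K=\frac{h_{K,1}}{h_{K,2}},\qquad \alpha_K^2=\frac{h_{K,1}h_{K,2}}{|K|},\qquad A_K=\alpha_K\Lambda_K^{-1/2}U_K^\top .
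\]
Thus $\kappa_K$ is the aspect ratio. The reference element $\widehat K=A_KK$ has area $1$ and covariance matrix $\alpha_K^2I$.

\begin{definition}[{\bf regular anisotropic mesh}]\label{def:reg}
A mesh is \emph{regular anisotropic} if the following conditions hold with uniform constants.
\begin{enumerate}
\item[(a)] Each $\widehat K$ is star-shaped with respect to a disc. The radius of the disc and the lengths of all edges of $\widehat K$ are $\gtrsim\operatorname{diam}\widehat K$.
\item[(b)] If $\overline K\cap\overline{K'}\ne\emptyset$, then $\lambda_{K',i}\simeq\lambda_{K,i}$ for $i=1,2$, and $U_{K'}=RU_K$ for a rotation $R$ with $\|I-R\|\lesssim\kappa_K^{-1}$.
\end{enumerate}
\end{definition}

The meshes of \cite{A} satisfy these conditions. The further hypothesis $\alpha_K\simeq1$ made there is automatic.

\begin{lemma}\label{lem:basic}
Let $K$ satisfy {\rm(a)}.
\begin{enumerate}
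\item[(i)] We have $\alpha_K\simeq1$, and hence $|K|\simeq h_{K,1}h_{K,2}$.
\item[(ii)] $K$ has $O(1)$ vertices and lies in a strip of width $\lesssim h_{K,2}$ parallel to $\rv_{K,1}$. Each vertex of $K$ is at distance $\gtrsim h_{K,2}$ from the edges of $K$ not containing it.
\item[(iii)] For $w\in V_h(K)$ we have $\|\Pi_Kw\|_{L^\infty(K)}\lesssim\|w\|_{L^\infty(K)}$ and $|w|_{1,K}^2\lesssim\kappa_KS^K(w,w)$.
\item[(iv)] For $v\in H^1(K)$ and every edge $E$ of $K$,
\[
\|v-\bar v_K\|_K+(|K|/|E|)^{1/2}\|v-\bar v_K\|_E\lesssim\|A_K^{-\top}\nabla v\|_K .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\widehat K|=1$, (a) gives $\operatorname{diam}\widehat K\simeq1$. The number $2\alpha_K^2=\int_{\widehat K}|\xv-\bar\xv_{\widehat K}|^2d\xv$ is at most $(\operatorname{diam}\widehat K)^2$, and at least $1/(2\pi)$, its value for a disc. This proves (i).

Join the centre of the disc in (a) to the vertices of $\widehat K$. The resulting triangles have base, height and diameter $\simeq1$, so their angles are $\gtrsim1$. Hence there are $O(1)$ of them, and a vertex is at distance $\gtrsim1$ from the edges not containing it. Mapping back gives (ii). The Poincar\'e and trace inequalities on $\widehat K$ give (iv).

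Both projections commute with affine maps and are bounded in $L^\infty(\widehat K)$; for $\Pi_K^\nabla$, write the mean gradient as a boundary integral. Finally, let $\tilde w$ be piecewise affine on the above triangulation, equal to $w$ on $\partial K$ and zero at the centre. Then $|\nabla\tilde w|^2\lesssim h_{K,2}^{-2}S^K(w,w)$. The Dirichlet principle gives $|w|^2_{1,K}\le|\tilde w|_{1,K}^2\lesssim\kappa_KS^K(w,w)$.
\end{proof}

Under (b) we have $U_{K'}^\top U_K=I+O(\kappa_K^{-1})$. Therefore, for neighbouring elements,
\begin{equation}\label{eq:neigh}
\|A_{K'}^{-\top}A_K^\top\|\simeq\|\Lambda_{K'}^{1/2}U_{K'}^\top U_K\Lambda_K^{-1/2}\|\lesssim1,
\end{equation}
and likewise with $K$ and $K'$ exchanged. So the interior angles of $A_KK'$ are $\gtrsim1$, and each vertex belongs to $O(1)$ elements (cf.\ \cite{W}). Let $\omega_K$ be the union of the elements touching $K$, and $G_K(v)=\int_{\omega_K}\nabla v\nabla v^\top$. The weight used in \cite{A} is
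\[
W_K(v)=\alpha_K^{-1}\Big(\sum_{i=1}^2\lambda_{K,i}\,\rv_{K,i}^\top G_K(v)\rv_{K,i}\Big)^{1/2}=\|A_K^{-\top}\nabla v\|_{\omega_K}.
\]
By Lemma \ref{lem:basic}(i),
\begin{equation}\label{eq:W}
|K|^{-1/2}W_K(v)\lesssim\kappa_K^{1/2}|v|_{1,\omega_K}.
\end{equation}

For two-sided estimates we need an equivalent of $|w|_{1,K}$, and not only an upper bound. Take coordinates $(x,y)$ along $\rv_{K,1}$ and $\rv_{K,2}$. A \emph{chord} is a component $\{x\}\times(y_-,y_+)$ of the intersection of $K$ with a vertical line. Let $\wl$ be affine on each chord and equal to $w$ at its ends. With $\partial_s$ the tangential derivative, define
\[
\mathcal D_K(w)=\|\partial_y\wl\|_K^2+h_{K,2}\|\partial_sw\|_{\partial K}^2 .
\]
The vertical lines through the vertices cut $K$ into $O(1)$ trapezoids. Each contributes $\int\delta^2/(y_+-y_-)\,dx$ to the first term, where $\delta=w(x,y_+)-w(x,y_-)$ and $y_\pm$ are affine in $x$. Thus $\mathcal D_K$ is an explicit quadratic form in the vertex values. Its second term is the tangential stabilization analysed in \cite{BLR}, scaled by the width instead of the diameter. Robust forms for cut cells of Cartesian grids are given in \cite{trimmed}.

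\begin{theorem}\label{thm:energy}
If $K$ satisfies {\rm(a)}, then $|w|_{1,K}^2\simeq\mathcal D_K(w)$ for all $w\in V_h(K)$.
\end{theorem}

\begin{proof}
Both sides are invariant under dilations, so let $h_{K,2}=1$. By Lemma \ref{lem:basic}(ii), $K$ has height $\lesssim1$, and \eqref{eq:angle}--\eqref{eq:third} hold for its edges with $d\simeq1$. Let $\Gamma^2=\mathcal D_K(w)$, let $w_E'=\partial_sw|_E$, and let $X$ be the set of abscissae of the vertices. Note that $|w_E'|\lesssim\Gamma$.

\emph{Step 1: $\Gamma\lesssim|w|_{1,K}$.} On almost every chord $\partial_y\wl$ is the mean of $\partial_yw$, so $\|\partial_y\wl\|_K\le|w|_{1,K}$. By \eqref{eq:third}, $K$ contains the rectangle of height $d/3$ over the middle third of $E$. Cut it into $\simeq|E|$ rectangles $Z$ with sides $\simeq1$ and base on $E$. The trace and Poincar\'e inequalities give $|w_E'|\lesssim|w|_{1,Z}$ for each of them. Hence $|E||w_E'|^2\lesssim|w|_{1,K}^2$.

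\emph{Step 2: a Lipschitz bound.} Let $P,P'\in\partial K$ be such that the open segment $PP'$ lies in $K$. We claim that
\begin{equation}\label{eq:lip}
|w(P)-w(P')|\lesssim\Gamma|P-P'| .
\end{equation}

Suppose first that $|P-P'|\ge d$. Choose a slab $a<x<b$ containing $P$ and $P'$, with $b-a\lesssim|P-P'|$ and with $a,b$ at distance at least $1$ from $X$. The component of $K\cap\{a<x<b\}$ containing the segment is simply connected, so its boundary is connected. This boundary consists of $O(1)$ pieces of edges, of length $\lesssim|P-P'|$, and $O(1)$ chords at $x=a$ or $x=b$. For a chord at $a$, the function $\delta$ is affine on $(a-1,a+1)$, so $\delta(a)^2\lesssim\int_{a-1}^{a+1}\delta^2\lesssim\Gamma^2$. The same holds at $b$. Following the boundary from $P$ to $P'$ proves \eqref{eq:lip}.

Suppose now that $|P-P'|<d$. Then $P$ and $P'$ are interior points of two edges $E$ and $E'$ meeting at a vertex $\vv$, at an angle $\vartheta<\pi$. Fix a small $\vartheta_0\simeq1$. If $\vartheta\ge\vartheta_0$, then $|P-\vv|+|P'-\vv|\lesssim|P-P'|$ and \eqref{eq:lip} follows. If $\vartheta<\vartheta_0$, then by \eqref{eq:angle} both edges are so long that their slopes lie in $[-1,1]$, and they leave $\vv$ on the same side.

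In this case let $T$ be the triangle cut from the angle by a vertical segment of length $d/2$, so that $|T|\gtrsim1$. There is no vertex other than $\vv$ in $\overline T$, since the one with abscissa closest to that of $\vv$ would be within $d/2$ of both $E$ and $E'$. So no edge enters $T$. As $T$ lies on the same side of $E$ as the segment $PP'$, it is a union of chords. On $T$, the function $\wl$ is the affine function $q$ which agrees with $w$ on $E\cup E'$. Hence $|\partial_yq|\lesssim\Gamma$. Together with $|w'_E|\lesssim\Gamma$ this gives $|\nabla q|\lesssim\Gamma$, and \eqref{eq:lip} follows.

\emph{Step 3: $|w|_{1,K}\lesssim\Gamma$.} A shortest path in $\overline K$ between boundary points consists of pieces of edges and of segments as in Step 2. So $w|_{\partial K}$ is $C\Gamma$-Lipschitz for the geodesic distance $d_K$ of $\overline K$. Its McShane extension $w^*=\min_{P\in\partial K}(w(P)+C\Gamma d_K(\cdot,P))$ satisfies $|\nabla w^*|\lesssim\Gamma$. Since chords have length $\lesssim1$, also $|w^*-\wl|\lesssim\Gamma$.

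Where $\dist(x,X)\ge1$, the edges $E_\pm$ at the ends of a chord have slopes $|y_\pm'|\lesssim1$. With $t=(y-y_-)/(y_+-y_-)$ and $w_\pm(x)=w(x,y_\pm(x))$, we have
\[
\partial_x\wl=(1-t)w_-'+tw_+'-\big((1-t)y_-'+ty_+'\big)\partial_y\wl .
\]
Hence $|\nabla\wl|\lesssim|\partial_y\wl|+|w'_{E_-}|+|w'_{E_+}|$ on this part of $K$, and the right-hand side has $L^2$-norm $\lesssim\Gamma$. Let $\chi(x)\in[0,1]$ be $1$-Lipschitz, equal to $1$ where $\dist(x,X)\le1$ and to $0$ where $\dist(x,X)\ge2$. Its support meets $K$ in a set of area $\lesssim1$. Therefore $\chi w^*+(1-\chi)\wl$ has $H^1$-seminorm $\lesssim\Gamma$. It has the same trace as $w$, and the Dirichlet principle concludes the proof.
\end{proof}

\section{Quasi-interpolation of functions in $H^1_0(\Omega)$}\label{sec:int}

We use an operator of Cl\'ement type \cite{Clement,W}. For $v\in H^1_0(\Omega)$, let $\II v\in V_{h,0}$ take at each interior vertex the mean value of $v$ over the union of the elements sharing that vertex.

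\begin{theorem}\label{thm:int}
On a regular anisotropic mesh, for every element $K$ and every edge $E$ of $K$,
\begin{gather}
\|\II v-\bar v_K\|_{L^\infty(K)}\lesssim|K|^{-1/2}W_K(v),\label{eq:inf}\\
\|v-\II v\|_K+(|K|/|E|)^{1/2}\|v-\II v\|_E\lesssim W_K(v),\label{eq:l2}\\
|v-\II v|_{1,K}\lesssim\kappa_K|v|_{1,\omega_K}.\label{eq:h1}
\end{gather}
\end{theorem}

\begin{proof}
Let $\vv$ be a vertex of $K$. If $K'$ shares $\vv$ and $E'$ is an edge of $K'$, then Lemma \ref{lem:basic}(iv) and \eqref{eq:neigh} give $|\bar v_{E'}-\bar v_{K'}|\lesssim|K|^{-1/2}W_K(v)$. The $O(1)$ elements around $\vv$ are linked through common edges. If $\vv\in\partial\Omega$, one of them has a boundary edge, on which $v$ vanishes. In either case $|\II v(\vv)-\bar v_K|\lesssim|K|^{-1/2}W_K(v)$, and the maximum principle yields \eqref{eq:inf}. Lemma \ref{lem:basic}(iv) then gives \eqref{eq:l2}. For \eqref{eq:h1}, apply Lemma \ref{lem:basic}(iii) to $\II v-\bar v_K$ and use \eqref{eq:W}.
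\end{proof}

For the operator of \cite[Theorem 4.8]{A}, the bound corresponding to \eqref{eq:h1} has the factor $\kappa_K^2$.

\section{Evaluation of dual norms on arbitrary meshes}\label{sec:dual}

In this section $\Kh$ is any mesh, and lengths are scaled so that $\operatorname{diam}\Omega\le1$. A \emph{mesh functional of degree $p$} is a measure
\[
\mu(v)=\sum_K(\mu_K,v)_K+\sum_{E\in\Eh}(\mu_E,v)_E,\qquad\mu_K,\mu_E\in\mathbb P_p .
\]
The residual \eqref{eq:res} is an example. Let $|\mu|_\infty$ be the largest modulus of a coefficient of these polynomials, written in Cartesian coordinates with origin in $\Omega$ for $\mu_K$, and in arc length from an endpoint for $\mu_E$.

Fix a triangulation $\mathcal T_0$ of $\Omega$, unrelated to $\Kh$. Let $\mathcal T_j$ be obtained by $j$ uniform subdivisions of each triangle into four. Let $\phi_{j,z}$ be the hat function of an interior node $z$ of $\mathcal T_j$; it is supported within distance $2^{-j}$ of $z$. The optimality of the BPX preconditioner says that these functions form a frame (see \cite{Oswald,HS}):
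\begin{equation}\label{eq:frame}
\|\mu\|_{-1}^2\simeq\sum_{j\ge0}\sum_z\mu(\phi_{j,z})^2\qquad\forall\mu\in H^{-1}(\Omega).
\end{equation}
Applying this to a norm-preserving extension of $\mu|_{H^1_0(\omega)}$, for open $\omega\subset\Omega$, we get
\begin{equation}\label{eq:bessel}
\sum_{\phi_{j,z}\in H^1_0(\omega)}\mu(\phi_{j,z})^2\lesssim\|\mu\|_{-1,\omega}^2 .
\end{equation}
All constants in this section depend only on $\Omega$, $\mathcal T_0$ and $p$.

We keep the terms of \eqref{eq:frame} that lie near a vertex and replace the others by one-dimensional quantities. Consider the half-open dyadic squares $Q$ of level $j\ge0$ and side $\ell_Q=2^{-j}$ which meet $\Omega$. Let $tQ$ be the concentric open square of side $t\ell_Q$. Call $Q$ \emph{occupied} if $400Q$ contains a vertex of $\Kh$. The squares of level $0$ are occupied, and so is the parent of an occupied square. Let $L$ be the least integer with
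\[
2^{-L}\le d^{p+2}N^{-3/2},\qquad\text{so that}\quad L\lesssim\log(N/d).
\]
Let $\mathcal A$ be the set of the $\phi_{j,z}$ with $j\le L$ and $z$ in an occupied square of level $j$. Let $\mathcal W$ be the set of unoccupied squares of level at most $L$ whose parent is occupied.

Let $Q\in\mathcal W$, and let two edges meet $\overline{36Q}$. If their lines form an angle $\vartheta>0$, they intersect within $(26+52/\sin\vartheta)\ell_Q$ of the centre of $Q$. The edges neither end nor meet in $400Q$, so $\sin\vartheta\le52/174<10^{-1/2}=\sin(\arctan2-\arctan1)$. Put the origin at the centre of $Q$, and exchange the axes if necessary so that one edge meeting $\overline{36Q}$, if there is any, has slope in $[-1,1]$. Then all these edges lie on lines
\[
y=t_i+m_ix,\qquad|m_i|\le2 .
\]

In $36Q$, let $\mu^x$ be the section of $\mu$ at abscissa $x$. It is the measure in $y$ with density $\mu_K(x,y)$ and with an atom of mass $(1+m_i^2)^{1/2}\mu_{E_i}$ at the crossing with each interior edge $E_i$. Thus $\mu(v)=\int\mu^x(v(x,\cdot))\,dx$ for $v$ supported in $36Q$. Define
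\[
\zeta_Q(\mu)^2=\ell_Q\sum_{\nu=0}^{p+1}\|\mu^{x_\nu}\|_{-1,\gamma_\nu}^2,\qquad x_\nu=\frac{\nu\ell_Q}{p+1},\quad\gamma_\nu=\{y:|y|<10\ell_Q,\ (x_\nu,y)\in\Omega\}.
\]
These norms are explicit. If $\Sigma$ is a primitive of $\mu^{x_\nu}$, which is a piecewise polynomial, then each component $\gamma$ of $\gamma_\nu$ contributes $\|\Sigma-\bar\Sigma_\gamma\|_\gamma^2$. Finally, we set
\begin{equation}\label{eq:N}
\NN_\Omega(\mu)^2=\sum_{\phi\in\mathcal A}\mu(\phi)^2+\sum_{Q\in\mathcal W}\zeta_Q(\mu)^2+d^{2p+4}|\mu|_\infty^2 .
\end{equation}

\begin{lemma}[{\bf reduction to sections}]\label{lem:section}
For every $Q\in\mathcal W$,
\[
\|\mu\|_{-1,\Omega\cap4Q}\lesssim\zeta_Q(\mu)\lesssim\|\mu\|_{-1,\Omega\cap36Q}.
\]
\end{lemma}

\begin{proof}
By scaling, let $\ell_Q=1$. The lines $y=t_i+m_ix$ do not meet over $|x|\le4$, so $|m_i-m_k|\le|t_i-t_k|/4$. Let $m(t)$ be the piecewise affine interpolant of the values $m(t_i)=m_i$, extended by constants; take $m=0$ if there are no edges. Put $Y(x,t)=t+xm(t)$. For $|x|\le2$,
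\[
\tfrac12\le\partial_tY\le\tfrac32,\qquad|\partial_xY|\le2,\qquad|Y-t|\le4 .
\]
Thus $\Psi(x,t)=(x,Y(x,t))$ is a bi-Lipschitz map of the strip $|x|<2$ onto itself, with absolute constants. It maps the rectangle $(-2,2)\times(-14,14)$ into $36Q$. In this rectangle all edges, including those on $\partial\Omega$, pull back to horizontal lines. So the preimage of $\Omega$ in the rectangle is a product $(-2,2)\times O$.

The pull-back $\tilde\mu^x$ of $\mu^x$ to $O$ has density $\mu_K(x,Y(x,t))(1+xm'(t))$, where $K$ depends only on $t$. Its atoms sit at the fixed points $t_i$ and have masses of degree at most $p$ in $x$. Hence $x\mapsto\tilde\mu^x$ is a polynomial of degree at most $p+1$ with values in $H^{-1}(O)$.

Let $[\mu^x]_a$ denote the dual norm on $\{y:|y|<a,\ (x,y)\in\Omega\}$, and $[\tilde\mu^x]_a$ that on $O\cap(-a,a)$. The bounds on $Y$ give
\begin{equation}\label{eq:chain}
[\mu^x]_2\lesssim[\tilde\mu^x]_6\lesssim[\mu^x]_{10}\lesssim[\tilde\mu^x]_{14},\qquad|x|<2 .
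\end{equation}
By Lagrange interpolation, $[\tilde\mu^x]_6\lesssim\sum_\nu[\tilde\mu^{x_\nu}]_6\lesssim\zeta_Q(\mu)$. Therefore, for $v\in C_c^\infty(\Omega\cap4Q)$,
\[
|\mu(v)|\le\int_{-2}^2[\mu^x]_2\,\|\partial_yv(x,\cdot)\|_{(-2,2)}\,dx\lesssim\zeta_Q(\mu)|v|_1 .
\]
This is the first inequality.

For the second, fix $\chi_\nu\in C_c^\infty(-2,2)$ with $\int\chi_\nu q=q(x_\nu)$ for all $q\in\mathbb P_{p+1}$. Given $\psi\in C_c^\infty(O)$, define $v$ by $v(\Psi(x,t))=\chi_\nu(x)\psi(t)$. Then $v\in H^1_0(\Omega\cap36Q)$, and $|v|_1\lesssim\|\psi'\|_O$ by the Friedrichs inequality. Moreover,
\[
\mu(v)=\int\chi_\nu(x)\,\tilde\mu^x(\psi)\,dx=\tilde\mu^{x_\nu}(\psi).
\]
So $[\tilde\mu^{x_\nu}]_{14}\lesssim\|\mu\|_{-1,\Omega\cap36Q}$, and \eqref{eq:chain} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:inv}
We have $d^{p+2}|\mu|_\infty\lesssim\|\mu\|_{-1}$.
\end{lemma}

\begin{proof}
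By \eqref{eq:third}, the open disc $B_E$ of radius $d/3$ about the midpoint of $E$ meets no other edge. The edge cuts it into two half-discs, and every element contains such a half-disc. On a half-disc $H\subset K$, test $\mu$ with $\mu_K$ times a bubble function. Scaling gives $d^2\|\mu_K\|_{L^\infty(H)}\lesssim\|\mu\|_{-1}$. For $E\in\Eh$, test with a bubble function of $B_E$ times the constant extension of $\mu_E$ in the normal direction. With the previous bound, this gives $d\|\mu_E\|_{L^\infty(E\cap B_E)}\lesssim\|\mu\|_{-1}$. The coefficients of $\mu_K$ and $\mu_E$ are at most $Cd^{-p}$ times these maximum norms.
\end{proof}

\begin{theorem}\label{thm:dual}
For every mesh and every mesh functional of degree $p$, we have $\NN_\Omega(\mu)\simeq\|\mu\|_{-1}$.
\end{theorem}

\begin{proof}
For $Q\in\mathcal W$, the distance in the maximum norm from a point of $36Q$ to the set of vertices lies between $182\ell_Q$ and $419\ell_Q$. Hence the squares $36Q$ have bounded overlap. Now \eqref{eq:frame}, \eqref{eq:overlap} and Lemmas \ref{lem:section} and \ref{lem:inv} give $\NN_\Omega(\mu)\lesssim\|\mu\|_{-1}$.

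Conversely, let $\phi_{j,z}\notin\mathcal A$, and consider the square of level $\min(j,L)$ containing $z$. If it is unoccupied, it lies in some $Q\in\mathcal W$, and $\phi_{j,z}\in H^1_0(\Omega\cap4Q)$. Otherwise $j>L$, and $\phi_{j,z}\in H^1_0(\Omega\cap B_\vv)$, where $B_\vv$ is the disc of radius $\varepsilon=300\cdot2^{-L}$ about some vertex $\vv$. By \eqref{eq:frame} and \eqref{eq:bessel},
\[
\|\mu\|_{-1}^2\lesssim\sum_{\phi\in\mathcal A}\mu(\phi)^2+\sum_{Q\in\mathcal W}\|\mu\|_{-1,\Omega\cap4Q}^2+\sum_\vv\|\mu\|_{-1,\Omega\cap B_\vv}^2 .
\]
Lemma \ref{lem:section} bounds the second sum. For $v\in H^1_0(B_\vv)$, the $L^1$-norms of $v$ on $B_\vv$ and on any line are $\lesssim\|\nabla v\|_{L^1}\lesssim\varepsilon|v|_{1,B_\vv}$. As there are $O(N)$ edges, the third sum is $\lesssim N^3\varepsilon^2|\mu|_\infty^2\lesssim d^{2p+4}|\mu|_\infty^2$.
\end{proof}

A single term of \eqref{eq:N} may involve many edges, so the total cost requires an argument. We count operations in exact real arithmetic and take $d$ as given.

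\begin{proposition}\label{prop:cost}
The sum \eqref{eq:N} has $O(NL)$ terms and can be evaluated in $O(NL\log N)$ operations.
\end{proposition}

\begin{proof}
Level $j$ has $O(N)$ occupied squares, each with four children and $O(1)$ nodes of $\mathcal T_j$. So $\mathcal A$ and $\mathcal W$ have $O(NL)$ members. They can be listed from the vertices in $O(N\log N)$ operations per level.

\emph{The terms $\zeta_Q$.} We use a plane sweep \cite[Chapter 2]{dBCKO}, once for each axis. A vertical line at abscissa $x$ meets an ordered list of edges and of gaps between them. As $x$ increases, the list changes only at vertices, through $O(N)$ insertions and deletions in total. We keep it at the leaves of a balanced search tree.

For a block of consecutive items, let $\beta$ be its $\mu^x$-mass, let $\Sigma$ be the primitive of $\mu^x$ starting from zero at the bottom, and let $I_k=\int\Sigma^kdy$ for $k=0,1,2$. These four quantities are polynomials in $x$ of degree at most $2p+3$. If a block consists of a lower part (one prime) and an upper part (two primes), then
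\begin{gather*}
\beta=\beta'+\beta'',\qquad I_0=I_0'+I_0'',\qquad I_1=I_1'+I_1''+\beta'I_0'',\\
I_2=I_2'+I_2''+2\beta'I_1''+(\beta')^2I_0''.
\end{gather*}
So each node of the tree can store the polynomials of its block, at a cost $O(\log N)$ per update. A vertical segment consists of $O(\log N)$ stored blocks and at most two partial gaps, and its squared dual norm is $I_2-I_1^2/I_0$. We locate each segment among the abscissae of the vertices by binary search, and evaluate it when the sweep reaches that position. Since $\gamma_\nu$ has $O(1)$ components, each $\zeta_Q$ costs $O(\log N)$. The same search along the sides of $36Q$, run beforehand, finds an edge for the choice of axes.

\emph{The terms $\mu(\phi)$.} Each is a combination of $O(1)$ integrals $\int_Tq\,d\mu$ with $T\in\mathcal T_j$ and $q\in\{1,x,y\}$. Since $\mu(\phi)$ is continuous under translations of $\phi$, we may break ties by an infinitesimal shift and assume that $T$ is in general position with respect to $\Kh$. Choose polynomial fields with $\nabla\cdot\mathbf P=q\mu_K$ on each $K$. Put $\mathbf P=0$ outside $\Omega$ and $\mu_E=0$ on $\partial\Omega$. Then
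\[
\int_Tq\,d\mu=\int_{\partial T}\mathbf P\cdot\mathbf n+\sum_E\int_{E\cap T}\big(q\mu_E+[\![\mathbf P\cdot\mathbf n]\!]\big).
\]
Let $\Phi_E$ be a primitive along $E$ of the last integrand. The sum over $E$ is a signed sum of values of the $\Phi_E$ at the vertices inside $T$ and at the crossings with $\partial T$. The former give one number per vertex, which we add, on each level, to the triangle containing that vertex. The crossing values and the integral over $\partial T$ are additive along each side of $T$. Each edge and each full gap contributes a polynomial in the position of the line carrying the side. A sweep with lines parallel to that side therefore returns them in $O(\log N)$ operations. The sides have only the finitely many directions present in $\mathcal T_0$, so $O(1)$ sweeps suffice.
\end{proof}

\section{Anisotropic a posteriori error estimates}\label{sec:apost}

We can now prove the main results. The first is \cite[Proposition 5.2]{A} with the exponent $5/4$ replaced by $1/4$.

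\begin{theorem}\label{thm:weight}
Let $u_h$ solve \eqref{eq:vem} on a regular anisotropic mesh. Then
\begin{equation}\label{eq:main}
\begin{aligned}
\|\nabla e\|^2\lesssim{}&\sum_K\big(\|R_K\|_K+\|f-f_h\|_K\big)W_K(e)\\
&+\sum_{E\in\Eh}\|J_E\|_E\Big(\frac{|E|}{|K_E|}\Big)^{1/2}W_{K_E}(e)+\sum_KM_K^2\tilde\sigma_K^2,
\end{aligned}
\end{equation}
where $K_E$ is either element adjacent to $E$ and $M_K=(\lambda_{K,1}/\lambda_{K,2})^{1/4}=\kappa_K^{1/2}$.
\end{theorem}

\begin{proof}
Let $e_I=\II e$. By \eqref{eq:id},
\[
\|\nabla e\|^2=\Res(e-e_I)+\sum_K(f-f_h,e-\bar e_K)_K+\Res(e_I)+(\gh-\nabla u_h,\nabla e).
\]
By \eqref{eq:res}, \eqref{eq:l2} and Lemma \ref{lem:basic}(iv), the first two terms are bounded by the first two sums in \eqref{eq:main}. By \eqref{eq:vem}, and since $R_K=f_h|_K$,
\[
\Res(e_I)=\sum_K(R_K,e_I-\Pi_Ke_I)_K+\sum_KS^K(u_h-\Pi_Ku_h,e_I-\Pi_Ke_I).
\]
As $\Pi_K$ preserves constants, \eqref{eq:inf}, Lemma \ref{lem:basic}(iii) and \eqref{eq:W} give
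\[
\|e_I-\Pi_Ke_I\|_{L^\infty(K)}\lesssim|K|^{-1/2}W_K(e)\lesssim M_K|e|_{1,\omega_K}.
\]
Hence $|\Res(e_I)|\lesssim\sum_K\|R_K\|_KW_K(e)+\sum_KM_K\tilde\sigma_K|e|_{1,\omega_K}$. Finally, Lemma \ref{lem:basic}(iii) gives
\[
\|\gh-\nabla u_h\|_K\le|u_h-\Pi_Ku_h|_{1,K}\lesssim M_K\tilde\sigma_K .
\]
The patches $\omega_K$ have bounded overlap, so Young's inequality yields \eqref{eq:main}.
\end{proof}

The splitting follows \cite{CGPS,A}. The gain comes from never estimating $\nabla e_I$.

We next remove the unknown weights $W_K(e)$ and add a lower bound. In the rest of this section, lengths are scaled so that $\overline\Omega$ lies in an open square $\Omega_0$ of diameter $1$, and we take $d\le\dist(\Omega,\partial\Omega_0)$. The data oscillation is
\[
\osc=\|f-f_h\|_{-1}.
\]
If (a) holds and $f_h|_K=\bar f_K$, Lemma \ref{lem:basic}(iv) gives the computable bound $\osc^2\lesssim\sum_K\lambda_{K,1}\|f-f_h\|_K^2$.

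\begin{theorem}\label{thm:vem}
Let the mesh satisfy condition {\rm(a)} of Definition \ref{def:reg}, and set
\[
\eta_*^2=\NN_\Omega(\Res)^2+\sum_K\mathcal D_K(u_h-\Pi_K^\nabla u_h).
\]
Then
\[
\|\nabla(u-u_h)\|+\|\nabla u-\gh\|+\osc\simeq\eta_*+\osc,
\]
with constants depending only on $\Omega$, $\mathcal T_0$ and the constants in {\rm(a)}.
\end{theorem}

\begin{proof}
Theorems \ref{thm:energy} and \ref{thm:dual} give $\eta_*\simeq\|\Res\|_{-1}+\|\nabla u_h-\gh\|$. By \eqref{eq:id}, $\|\nabla e\|\lesssim\eta_*+\osc$, and the same bound follows for $\|\nabla u-\gh\|$. Conversely, $\Res(v)=(\nabla u-\gh,\nabla v)-(f-f_h,v)$ gives $\|\Res\|_{-1}\le\|\nabla u-\gh\|+\osc$, while $\|\nabla u_h-\gh\|\le\|\nabla e\|+\|\nabla u-\gh\|$.
\end{proof}

In computations only a polynomial projection of $u_h$ or of $\nabla u_h$ is available. Its error can be estimated on any mesh. Let now $\gh$ and $f_h$ be \emph{any} piecewise polynomials of degree at most $p$, and define $\Res$ by \eqref{eq:res}. As in \cite{DDPV}, we treat the nonconformity of $\gh$ by a Helmholtz decomposition. Let
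\[
\mathcal C(\psi)=(\gh,\curl\psi)_\Omega,\qquad\psi\in H^1_0(\Omega_0).
\]
Adding the four sides of $\Omega_0$ to the edges of $\Kh$ gives a mesh of $\Omega_0$. Integration by parts shows that $\mathcal C$ is a mesh functional on it. Its densities are the curl and the tangential jumps of $\gh$, extended by zero.

For each hole of $\Omega$, if there is any, fix a divergence-free field $\tv_i$, piecewise constant on $\mathcal T_0$, with unit flux through the boundary of that hole and zero flux through those of the others. It is obtained by sending a unit flux along a chain of triangles to the outer boundary. Set
\[
\eta^2=\NN_\Omega(\Res)^2+\NN_{\Omega_0}(\mathcal C)^2+\sum_i(\gh,\tv_i)^2 .
\]

\begin{theorem}\label{thm:any}
For every mesh and all piecewise polynomials $\gh$ and $f_h$ of degree at most $p$,
\[
\|\nabla u-\gh\|+\osc\simeq\eta+\osc .
\]
The constants depend only on $p$ and on $\Omega$, $\Omega_0$ and their fixed triangulations.
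\end{theorem}

\begin{proof}
We have the orthogonal decomposition $L^2(\Omega)^2=\nabla H^1_0(\Omega)\oplus Z$, where $Z$ is the space of divergence-free fields. The first component of $\nabla u-\gh$ has norm $\|\Res+f-f_h\|_{-1}$, which differs from $\|\Res\|_{-1}$ by at most $\osc$. The second has norm
\[
\xi=\sup\{(\gh,\tv):\tv\in Z,\ \|\tv\|\le1\}.
\]
We claim that $\xi\simeq\|\mathcal C\|_{-1,\Omega_0}+\sum_i|(\gh,\tv_i)|$. The bound $\gtrsim$ holds because $\curl\psi$ and $\tv_i$ belong to $Z$.

Conversely, the fluxes $c_i$ of $\tv\in Z$ through the holes satisfy $|c_i|\lesssim\|\tv\|$. A divergence-free field with zero flux through every boundary component is the curl of an $H^1$ function \cite[Theorem I.3.1]{GR}. So $\tv=\curl\psi+\sum_ic_i\tv_i$ with $\bar\psi_\Omega=0$. As $\Omega$ is Lipschitz, $\psi$ extends to $H^1_0(\Omega_0)$ with $|\psi|_{1,\Omega_0}\lesssim\|\tv\|$. This proves the claim. It remains to apply Theorem \ref{thm:dual} on $\Omega$ and on $\Omega_0$.
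\end{proof}

\begin{remark}
By Proposition \ref{prop:cost} and its proof, $\eta_*$ and $\eta$ cost $O(N\log N\log(N/d))$ operations. Theorems \ref{thm:vem} and \ref{thm:any} do not use \eqref{eq:vem}, so they allow any stabilization and inexact solvers. Theorem \ref{thm:any} covers the VEM of order $k$, with $\gh=\Pi_{k-1}^{0,K}\nabla u_h$, and Lagrange elements on arbitrary triangulations, with $\gh=\nabla u_h$.
\end{remark}

\section{Sharpness of the results}\label{sec:sharp}

Both test cases are treated analytically. We divide $\Omega=(0,1)^2$ into $n_1\times n_2$ rectangles with sides $h_i=1/n_i$ and aspect ratio $\kappa=h_1/h_2\ge1$. These meshes are regular anisotropic with absolute constants, and $A_K^{-\top}=\diag(h_1,h_2)$. Virtual functions are bilinear, and both choices of $\Pi_K$ remove the term $(x-\bar x_K)(y-\bar y_K)$. If $\Delta_K$ is the alternating sum of the four vertex values of $u_h$, then
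\begin{equation}\label{eq:rect}
\tilde\sigma_K^2=\tfrac14\Delta_K^2,\qquad|u_h|_{1,K}^2\ge\tfrac13\kappa\,\tilde\sigma_K^2 .
\end{equation}
The load at an interior vertex is $|K|/4$ times the sum of the four adjacent values of $f_h$.

\subsection{Test case 1: the factor $M_K$}

\begin{proposition}\label{prop:sharp}
Let $n$ be even and large, $n_1=n$ and $n_2=n^3$, so that $\kappa=n^2$. There is a piecewise constant $f$ for which
\[
\|\nabla e\|^2\gtrsim n^6,\qquad\sum_K\tilde\sigma_K^2\simeq n^4,
\]
and the first two sums in \eqref{eq:main} are $O(n^5)$. Hence \eqref{eq:main} fails if $M_K$ is replaced by any function of the aspect ratio that is $o\big((\lambda_{K,1}/\lambda_{K,2})^{1/4}\big)$.
\end{proposition}

\begin{proof}
Let $\theta_1=\pi-\pi/n$, $\theta_2=\pi/2$, $c_k=\cos(\theta_k/2)$ and $s_k=\sin(\theta_k/2)$. Then $c_1\simeq1/n$, while $s_1,s_2,c_2\simeq1$. With $T=\operatorname{tridiag}(-1,2,-1)$ and $B=\frac14\operatorname{tridiag}(1,2,1)$, the matrix of \eqref{eq:vem} is
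\[
\kappa^{-1}T\otimes B+\kappa B\otimes T+\tfrac14T\otimes T .
\]
The grid function $\sin(i\theta_1)\sin(j\theta_2)$ vanishes on $\partial\Omega$ and is an eigenvector, with eigenvalue
\[
\Lambda=4\big(\kappa^{-1}s_1^2c_2^2+\kappa c_1^2s_2^2+s_1^2s_2^2\big)\simeq1 .
\]
Let $a(x)=\sin((i+\frac12)\theta_1)$ on $(ih_1,(i+1)h_1)$ and $b(y)=\sin((j+\frac12)\theta_2)$ on $(jh_2,(j+1)h_2)$. Take
\[
f=Fa(x)b(y),\qquad F=\frac{\Lambda}{|K|c_1c_2}\simeq n^5 .
\]
The load vector is $\Lambda$ times the eigenvector, so $u_h(ih_1,jh_2)=\sin(i\theta_1)\sin(j\theta_2)$. Hence $\sum_K\tilde\sigma_K^2=s_1^2s_2^2n_1n_2\simeq n^4$, and $|u_h|_1^2\gtrsim n^6$ by \eqref{eq:rect}.

We now estimate $u$. The function $b=\pm2^{-1/2}$ changes sign every two rows. So there is $\psi\in C^1[0,1]$ with $-\psi''=b$ which vanishes at the multiples of $2h_2$. It satisfies $|\psi|\lesssim h_2^2$ and $|\psi'|\lesssim h_2$. Let $\chi=a\min(1,\dist(x,h_1\mathbb Z)/h_2)$ and $\tilde u=F\chi(x)\psi(y)\in H^1_0(\Omega)$. For $v\in H^1_0(\Omega)$,
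\[
(\nabla(u-\tilde u),\nabla v)=F\big((a-\chi)\psi',\partial_yv\big)-F\big(\chi'\psi,\partial_xv\big).
\]
Both $(a-\chi)\psi'$ and $\chi'\psi$ are $O(h_2)$ and vanish outside a set of area $2/\kappa$. Therefore
\[
|u-\tilde u|_1+\|\partial_x\tilde u\|\lesssim Fh_2\kappa^{-1/2}\simeq n,\qquad\|\partial_y\tilde u\|\lesssim Fh_2\simeq n^2 .
\]
It follows that $|u|_1\lesssim n^2$, and so $\|\nabla e\|^2\gtrsim n^6$. It also follows that $h_1\|\partial_xu\|+h_2\|\partial_yu\|\lesssim1$. The same bound holds for $u_h$, because $|u_h|\le1$. Thus $\sum_KW_K(e)^2\lesssim1$.

The first sum in \eqref{eq:main} is therefore $\lesssim\|f\|\lesssim n^5$. The components of $\gh$ are $O(1/h_1)$ and $O(c_1/h_2)$, so $|E||J_E|\lesssim n$ and $\|J_E\|_E(|E|/|K|)^{1/2}\lesssim n^3$. There are $O(n^4)$ edges, and the Cauchy--Schwarz inequality bounds the second sum by $Cn^5$.
\end{proof}

In particular, the heuristic choice $M_K=1$ of \cite[Section 6]{A} does not give an upper bound on all regular anisotropic meshes.

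\subsection{Test case 2: local estimators}

Let $m\ge1$. We call an estimator \emph{$m$-local} if it has the form $\eta_{\rm loc}^2=\sum_K\eta_K^2$, where $\eta_K$ is an arbitrary function of the mesh, of $K$, and of the restrictions of $f$ and $u_h$ to the elements at most $m$ rows away from $K$.

\begin{proposition}\label{prop:local}
Let $n_2$ be a multiple of $4m$. If an $m$-local estimator satisfies $\|\nabla e\|\le C_{\rm rel}\,\eta_{\rm loc}$ and $\eta_{\rm loc}\le C_{\rm eff}\|\nabla e\|$ for all piecewise constant $f$, then $C_{\rm rel}C_{\rm eff}\gtrsim\kappa/m$, with an absolute constant.
\end{proposition}

\begin{proof}
Divide the rows into consecutive groups of $4m$, and choose a sign $\epsilon_l$ for each group. Let $b_\epsilon(y)$ equal $\epsilon_l$ on the first $2m$ rows of group $l$ and zero on the others. Put $f_\epsilon=\operatorname{sign}(\sin(\pi x/h_1))\,b_\epsilon(y)$. Adjacent columns have opposite signs, so the load vanishes. Hence $u_h=0$ and $\|\nabla e\|=\|f_\epsilon\|_{-1}$. Each $\eta_K$ depends on at most one of the signs. Therefore
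\[
H=\eta_{\rm loc}(f_\epsilon)^2+\eta_{\rm loc}(f_{-\epsilon})^2
\]
does not depend on $\epsilon$.

For alternating signs, $b_\epsilon$ has a primitive bounded by $2mh_2$. So $\|f_{\pm\epsilon}\|_{-1}\le2mh_2$ and $H\le8C_{\rm eff}^2m^2h_2^2$. If all signs equal $1$, take $v=\sin(\pi x/h_1)\sin(\pi y)$. Then $(f_\epsilon,v)\gtrsim1$ and $|v|_1\lesssim1/h_1$, so $\|f_\epsilon\|_{-1}\gtrsim h_1$ and $H\gtrsim h_1^2/C_{\rm rel}^2$. Comparing the two bounds gives the claim.
\end{proof}

\begin{remark}
In this example $\osc=0$ and $\gh=\nabla u_h=0$. So the conclusion applies to the error measures of Theorems \ref{thm:vem} and \ref{thm:any}, to every stabilization, and to bilinear finite elements. It does not conflict with \cite{K20}, where the data terms involve a continuous interpolant of $f$ and detect its changes of sign between elements.
\end{remark}

\end{document}
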